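\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{Multitime Landau-Zener model: a spectral law for solvable graphs\\
and families beyond hypercubes and fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multitime Landau-Zener (MTLZ) model is a family of commuting Hamiltonians, linear in several times, whose parameters are data on a connectivity graph. It has been conjectured that only hypercubes, fans and their Cartesian products carry such families. We disprove this conjecture by constructing infinitely many other graphs that do. The smallest has ten vertices, and it is the only exception with at most eleven. We also prove a law obeyed by every MTLZ graph: its algebraic connectivity is exactly $2$, and the Landau-Zener parameters are the gradient of a corresponding Laplacian eigenvector. It follows that every such graph is bipartite. Finally, we find all families on hypercubes of any dimension, and show that $M$ independent Hamiltonians require at least $2^M$ states, with equality only on the hypercube.
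\end{abstract}

\maketitle

\section{Introduction}

Few time-dependent Schr\"odinger equations with many interacting states can be solved. One source of solvable cases is integrability: the Hamiltonian belongs to a commuting family, and each member generates evolution in its own time \cite{commute}. When all members are linear in all times, the family is called a multitime Landau-Zener (MTLZ) model. Its scattering matrix is then a product of two-state Landau-Zener (LZ) matrices and adiabatic phases \cite{large-class}, so one would like to know all such models.

Chernyak, Sinitsyn and Sun \cite{CSS} turned this question into a problem about graphs. They constructed families on the hypercubes $Q_D$ with $D\le4$ and on the fans $K_{2,m}$, and made two conjectures. The first says that the largest family on $Q_D$ has $D$ independent Hamiltonians and $D(D-1)/2$ free rapidities; they also asked whether $Q_D$ carries anything else. The second, as formulated in Refs.~\cite{WS,LS}, says that hypercubes, fans and their Cartesian products are the only graphs that carry MTLZ models.

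Wang and Sun \cite{WS} found two local no-go rules and confirmed the second conjecture for $N\le9$ states. Li and Sun \cite{LS} listed by computer the bipartite graphs with $N\le13$ that pass the known rules. Their analysis indicated that the conjecture holds for $N\le11$, and they proposed larger graphs derived from $(0,2)$-graphs as possible counterexamples. Recently, Tyagi and Sinitsyn \cite{TS} gave an explicit family of $D$ Hamiltonians in terms of Majorana fermions, whose couplings form a hypercube.

In this article we prove the first conjecture and disprove the second. Contrary to the indication of Ref.~\cite{LS}, the second fails already at $N=10$. We also show that all solvable graphs, of any size, have the same Laplacian spectral gap. This global condition is strong enough to settle all graphs with $N\le11$ by hand.

Section~\ref{sec:def} recalls the integrability conditions. Section~\ref{sec:lap} states the spectral law and derives its general consequences. Sections~\ref{sec:cube} and \ref{sec:fan} treat hypercubes and the new graphs, and section~\ref{sec:nogo} treats graphs that carry no family. Section~\ref{sec:disc} discusses what remains open. The two longer proofs are in the appendices.

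\section{Integrability conditions on graphs}
\label{sec:def}

\subsection{Good families}

An MTLZ model is a system
\begin{equation}
i\partial_j\psi=H_j\psi,\qquad H_j=B_{jk}x^k+A_j,\qquad [H_j,H_k]=0,\qquad B_{jk}=B_{kj},
\label{system}
\end{equation}
with real symmetric $N\times N$ matrices. We use the description of Ref.~\cite{CSS}. The matrices $B_{jk}$ are diagonal in a common basis, whose states are the vertices of a graph $\Gamma$. Their entries at a vertex $a$ make a symmetric bilinear form $\Lambda^a$. Two vertices are adjacent, $a\sim b$, if the linear form $A^{ab}=A^{ab}_jdx^j$ is nonzero. Coupled levels are assumed to cross, and the integrability conditions become
\begin{align}
\gamma^{ab}(\Lambda^a-\Lambda^b)&=A^{ab}\otimes A^{ab} &&(a\sim b),\label{c1}\\
\sum_{c}A^{ac}\wedge A^{cb}&=0 &&(a\ne b).\label{c2}
\end{align}
Here the LZ parameters $\gamma^{ab}=-\gamma^{ba}$ are real and nonzero, and $c$ runs over the common neighbors of $a$ and $b$. As in Ref.~\cite{CSS}, $A_j$ has zero diagonal. We write $s^{ab}=\operatorname{sgn}\gamma^{ab}$.

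The data are {\it good} if the forms on any two edges with a common vertex are linearly independent. This is the standing assumption of Refs.~\cite{CSS,WS,LS}. By a {\it family} we mean good data satisfying (\ref{c1}) and (\ref{c2}) on a finite connected graph with $N\ge2$, and we call such a graph {\it solvable}. The {\it dimension} $M$ of a family is the dimension of the span of its forms $A^{ab}$. Restricting the times to a generic plane, or adding an idle time, gives a two-time family on the same graph.

We need three known properties.

(i) If $a\neq b$ have a common neighbor $c$, then $\Lambda^a-\Lambda^b$ has rank two. Its range is spanned by $A^{ac}$ and $A^{cb}$, and its signature is $s^{ac}+s^{cb}$. In particular, $\Gamma$ has no triangles.

(ii) Two vertices with a common neighbor have at least two of them.

(iii) $\Gamma$ has no subgraph $K_{3,3}$.

Properties (i) and (ii) follow at once from (\ref{c1}), (\ref{c2}) and goodness \cite{CSS}. Property (iii) is proved in Ref.~\cite{WS}.

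\subsection{Four-vertex loops}

The next fact is also from Ref.~\cite{CSS}. We include the derivation because we use it inside larger graphs.

(iv) Let $a\sim b\sim d\sim c\sim a$ be a loop in which neither pair of opposite vertices has a third common neighbor. Then $\gamma^{ab}=\gamma^{cd}$ and $\gamma^{ac}=\gamma^{bd}$. If these two numbers have the same sign, the forms $\bar A=A/\sqrt{|\gamma|}$ satisfy
\begin{equation}
\bar A^{cd}=C\bar A^{ab}+Z\bar A^{ac},\qquad
\bar A^{bd}=Z\bar A^{ab}+C\bar A^{ac},\qquad C^2-Z^2=1.
\label{square}
\end{equation}
The {\it rapidity} $\vartheta$ of the loop is defined by $\tanh\vartheta=Z/C$.

Indeed, put $X=A^{ab}$ and $Y=A^{ac}$. By (i), $A^{cd}=\alpha X+\beta Y$ and $A^{bd}=\beta' X+\alpha' Y$, and $\alpha\ne0$ by goodness. The two equations (\ref{c2}) give $\alpha'=\alpha$ and $\alpha^2-\beta\beta'=1$. Now compute $\Lambda^c-\Lambda^b$ through $a$ and through $d$. The mixed terms give $\beta/\gamma^{cd}=\beta'/\gamma^{bd}$. The terms in $X\otimes X$ and $Y\otimes Y$ then give $\gamma^{ab}=\gamma^{cd}$ and $\gamma^{ac}=\gamma^{bd}$, and (\ref{square}) follows.

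\section{Laplacian of a solvable graph}
\label{sec:lap}

Let $L$ be the unweighted Laplacian, $(Lf)_a=\sum_{b\sim a}(f_a-f_b)$. Its second smallest eigenvalue $\lambda(\Gamma)$ is the algebraic connectivity \cite{Fiedler}. It is the minimum of $\sum_{\rm edges}|f_a-f_b|^2/\sum_a|f_a|^2$ over nonzero $f$ with zero sum.

\begin{theorem}\label{th:gap}
For any family, put $h_a=\sum_{b\sim a}\gamma^{ab}$. Then
\begin{equation}
\gamma^{ab}=\tfrac12(h_a-h_b),\qquad Lh=2h,\qquad \lambda(\Gamma)=2 .
\label{law}
\end{equation}
\end{theorem}

Thus a solvable graph has an eigenvector for $\lambda(\Gamma)=2$ that takes different values at the two ends of every edge. The number of independent LZ parameters is at most the multiplicity of this eigenvalue.

The proof is in appendix~\ref{app:gap}, and its motivation is geometric. The joint spectrum of two Hamiltonians is an algebraic surface. At infinity it has one line for each vertex and one crossing for each edge. In nondegenerate cases the intersection matrix of these lines is $1-L/2$, and the Hodge index theorem allows it only one positive eigenvalue. The surface can be degenerate, so the appendix works directly with Eq.~(\ref{system}). In particular, it allows different vertices to have the same $\Lambda^a$. We need this in the first corollary.

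\begin{corollary}\label{co:bip}
For any family there are integers $\rho_a$ such that $s^{ab}=\rho_a-\rho_b$ on every edge. In particular, every solvable graph is bipartite.
\end{corollary}

\begin{proof}
The sums of $s^{ab}$ along closed walks form a group $q\ZZ$, and we must show that $q=0$. Suppose $q>0$, and let $n>q$ be a multiple of $q$. Consider the covering graph with vertices $(a,k)$, $k\in\ZZ_n$, and edges $(a,k)\sim(b,k+s^{ab})$. Give each vertex and edge the data of its image in $\Gamma$. By (i), all paths of length two between two given vertices have the same sum of signs. Hence (\ref{c2}) holds on the cover, and a connected component $\tilde\Gamma$ carries a family.

This component is invariant under $k\to k+q$, so $f=e^{2\pi ik/n}$ has zero sum on it. Along an edge, $f$ changes by at most $2\pi/n$. Therefore $\lambda(\tilde\Gamma)\le2\pi^2\Delta/n^2$, where $\Delta$ is the largest degree in $\Gamma$. For large $n$ this contradicts Theorem~\ref{th:gap}.
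\end{proof}

The search in Ref.~\cite{LS} thus lost nothing by its restriction to bipartite graphs.

\begin{corollary}\label{co:min}
Deleting any nonempty set of edges from a solvable graph leaves a graph with $\lambda<2$. Hence one solvable graph is never obtained from another by adding edges.
\end{corollary}

\begin{proof}
Use $h$ as a test function. Each deleted edge lowers the numerator by $(2\gamma^{ab})^2>0$.
\end{proof}

\section{Hypercube}
\label{sec:cube}

\subsection{All families on $Q_D$}

Label the vertices of $Q_D$ by subsets $S\subseteq\{1,\ldots,D\}$, and write $S\pm i$ for adding or removing an element. Choose a positive definite $D\times D$ matrix $G$ with unit diagonal, numbers $\gamma_i>0$, and linear forms $\ell_1,\ldots,\ell_D$.

Let $E$ be the Euclidean space with basis $e_i$ and $\langle e_i,e_j\rangle=G_{ij}$, and let $\phi$ be the linear map $e_i\mapsto\ell_i$. Let $E_S$ be the span of the $e_i$ with $i\in S$. For $i\notin S$, let $\nu_{S,i}$ be the component of $e_i$ orthogonal to $E_S$, scaled to unit length. Define
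\begin{equation}
\Lambda^S=\sum_{i,j\in S}\big[(G_{SS})^{-1}\big]_{ij}\,\ell_i\otimes\ell_j,\qquad
A^{S,S+i}=\sqrt{\gamma_i}\,\phi(\nu_{S,i}),\qquad \gamma^{S+i,S}=\gamma_i .
\label{gram}
\end{equation}

\begin{theorem}\label{th:cube}
The data (\ref{gram}) satisfy (\ref{c1}) and (\ref{c2}), and they are good if the $\ell_i$ are independent. Conversely, every family on $Q_D$ has the form (\ref{gram}), up to relabeling the vertices, changing the signs of basis states, and adding one form to all $\Lambda^S$.
\end{theorem}

\begin{proof}
The tensor $\sum[(G_{SS})^{-1}]_{ij}e_i\otimes e_j$ equals $\sum\nu\otimes\nu$ over any orthonormal basis of $E_S$. This gives (\ref{c1}). With $\tau=-\langle\nu_{S,i},\nu_{S,j}\rangle$ we have $\nu_{S+j,i}=(\nu_{S,i}+\tau\nu_{S,j})/\sqrt{1-\tau^2}$. So (\ref{square}) holds on each face, and it implies (\ref{c2}). The vectors $\nu$ on the edges at $S$ form a basis of $E_S$ and a basis of $E_S^\perp$, which gives goodness.

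Conversely, take any family on $Q_D$. By (iv), parallel edges have the same LZ parameter, so after relabeling $\gamma^{S+i,S}=\gamma_i>0$. Put $n_{S,i}=\bar A^{S,S+i}$ and $\ell_i=n_{\emptyset,i}$. Change the signs of the states $\{i,j\}$ so that $C>0$ on the faces at $\emptyset$, and set $G_{ij}=-Z/C$ for those faces. This defines a symmetric form on $E$, not yet known to be positive.

We show by induction on $|S|$ that $E_S$ is positive definite and that, after a choice of sign for the state $S$, $n_{S-l,l}=\phi(\nu_{S-l,l})$ for all $l\in S$. This holds for $|S|\le2$. For $|S|\ge3$, choose any three elements of $S$, call them $1,2,3$, and let $R$ be the rest. Below, $(i,j,l)$ is any ordering of $1,2,3$.

The unit vectors $a_i=\nu_{R,i}$ form a basis of the orthogonal complement $E'$ of $E_R$ in $E_S$. The unit vectors $b_{ij}=\nu_{R+i,j}$ and $b_{il}$ form a basis of the plane $a_i^\perp\subset E'$. By goodness at the vertex $R+i$, the map $\phi$ is injective on this plane. Equation~(\ref{square}) for the face between $R+i$ and $S$ says
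\[
n_{S-l,l}=\phi(y_l^{(i)}),\qquad y_l^{(i)}=C_ib_{il}+Z_ib_{ij}\in a_i^\perp .
\]
Put $\varepsilon_i=\langle y_l^{(i)},b_{ij}\rangle=Z_i+C_i\langle b_{ij},b_{il}\rangle$, which is symmetric in $j$ and $l$. Then
\[
\langle y_l^{(i)},a_j\rangle=\kappa_{ij}\varepsilon_i,\qquad \kappa_{ij}=\sqrt{1-\langle a_i,a_j\rangle^2}>0 .
\]

We claim that all $\varepsilon_i$ vanish. If $\phi$ is injective on $E'$, then $y_l^{(i)}=y_l^{(j)}\perp a_j$, and the claim follows. Otherwise its kernel in $E'$ is spanned by one vector $r$, and $r_i=\langle r,a_i\rangle\ne0$. The difference $y_l^{(i)}-y_l^{(j)}$ is a multiple of $r$. Pairing it with $a_i$ and with $a_j$ gives $\varepsilon_ir_i=-\varepsilon_jr_j$. This holds for all three pairs, so again $\varepsilon_i=0$.

Consequently $|\langle b_{ij},b_{il}\rangle|=|Z_i/C_i|<1$, and $E_S$ is positive definite. Moreover, $y_l^{(i)}$ is a unit vector orthogonal to $E_{S-l}$, so it equals $\operatorname{sgn}(C_i)\,\nu_{S-l,l}$. The same sign occurs for $j$. Since $j,l\in S$ were arbitrary, one change of sign of the state $S$ removes it from all these edges. Finally, (\ref{c1}) determines the $\Lambda^S$ from $\Lambda^\emptyset$.
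\end{proof}

This proves the first conjecture of Ref.~\cite{CSS} and shows that hypercubes carry no other families. The largest dimension is $D$, and every smaller family is a restriction of a $D$-dimensional one. The $D(D-1)/2$ rapidities are given by $\tanh\vartheta_{ij}=-G_{ij}$, and their exact range is the set where $G$ is positive definite. Independent spins correspond to $G=1$.

\subsection{Number of independent Hamiltonians}

A {\it $(0,2)$-graph} is a connected graph in which any two vertices have zero or two common neighbors. We use a theorem of Mulder \cite{Mulder}: such a graph is regular, and if its degree is $D$ then it has at most $2^D$ vertices, with equality only for $Q_D$.

\begin{theorem}\label{th:dim}
A family of dimension $M$ on any graph has $N\ge2^M$ states. If $N=2^M$, then $\Gamma=Q_M$.
\end{theorem}

\begin{proof}
Let $c\sim b\sim a$ with $c\ne a$. By (i) and (ii), $A^{bc}$ lies in the span of $A^{ab}$ and another form at $a$. So the forms at each single vertex span the whole $M$-dimensional space. For a subspace $F$, keep only the edges whose forms lie in $F$, and let $\Gamma_F(a)$ be the component of $a$. By (i), the terms of each equation (\ref{c2}) are all kept or all removed. So $\Gamma_F(a)$ carries a family if it has an edge.

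We use induction on $M$. If $M=1$, goodness forces $\Gamma=K_2$. For $M>1$, fix any vertex $a$. Choose a hyperplane $F$ spanned by forms at $a$, and a neighbor $b$ with $A^{ab}\notin F$. Choose also a hyperplane $F'\not\ni A^{ab}$ spanned by forms at $b$. Take time vectors $x$ and $x'$ annihilated by $F$ and $F'$, respectively, with $A^{ab}(x)A^{ab}(x')\ne0$. The function $c\mapsto\Lambda^c(x,x')$ is constant on $\Gamma_F(a)$ and on $\Gamma_{F'}(b)$, and it differs at $a$ and $b$. These two families of dimension $M-1$ are therefore disjoint, and $N\ge2^M$.

If $N=2^M$, they are hypercubes and contain all vertices. So $a$ has exactly $M-1$ forms in $F$. Suppose that another neighbor $b'\neq b$ has $A^{ab'}\notin F$. The range of $\Lambda^a-\Lambda^{b'}$ is not in $F$, so $b'\notin\Gamma_F(a)$, and hence $b'\in\Gamma_{F'}(b)$. Then the range of $\Lambda^b-\Lambda^{b'}$ lies in $F'$. But it contains $A^{ab}$ by (i), a contradiction. Thus each vertex has exactly $M$ edges, with independent forms. By (i) and (ii), $\Gamma$ is a $(0,2)$-graph, and Mulder's theorem applies.
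\end{proof}

\section{Fermions on a fan}
\label{sec:fan}

In this section there are two times $(u,w)$. We regard $\Lambda^a$ as a $2\times2$ matrix and $A^{ab}$ as a column.

The {\it token graph} $F_k(\Gamma)$, $1\le k\le N-1$, has the $k$-element sets of vertices of $\Gamma$ as its vertices. Its edges move one element along an edge of $\Gamma$. It is connected when $\Gamma$ is \cite{token}. Let $\mathcal C$ be the smallest class that contains $K_2$ and all fans $K_{2,m}$, $m\geq2$, and is closed under Cartesian products and under all $F_k$. We call a solvable graph {\it exceptional} if it is not a Cartesian product of hypercubes and fans.

\begin{theorem}\label{th:new}
(a) The ten-vertex graph $F_2(K_{2,3})$ is exceptional.

(b) Every graph in $\mathcal C$ is solvable. If $\Gamma\in\mathcal C$ contains $K_{2,3}$ and $2\le k\le N-2$, then $F_k(\Gamma)$ is exceptional.

(c) For each $n\ge2$ there is a solvable graph with $2^{2n+1}$ vertices that is not in $\mathcal C$.
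\end{theorem}

The three subsections below prove the three parts.

\subsection{A ten-state family}

The fan family \cite{large-class,CSS} has vertices $b_\pm,a_1,\ldots,a_m$ and can be written as
\begin{equation}
\Lambda^{b_\pm}=\pm\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\Lambda^{a_j}=-\begin{pmatrix}1/\beta_j&0\\0&\beta_j\end{pmatrix},\quad
A^{b_\pm a_j}=g_j\begin{pmatrix}1\\ \pm\beta_j\end{pmatrix},\quad
\sum_jg_j^2\beta_j=0 .
\label{fan}
\end{equation}
Here the $g_j$ are nonzero, and the $\beta_j$ are nonzero and distinct. Equation~(\ref{c1}) holds with $\gamma^{b_\pm a_j}=g_j^2\beta_j$. Equation~(\ref{c2}) is an identity for two $a$-vertices, and for $b_+,b_-$ it is the last relation in (\ref{fan}).

Filling an LZ model with free fermions is a known way to produce another one \cite{multiparticle,PY}. The map $H\mapsto\sum H^{ab}c_a^\dagger c_b$ is linear and preserves commutators, so it preserves (\ref{system}). The sector with $k$ fermions has the graph $F_k(\Gamma)$. Its data are $\Lambda^S=\sum_{c\in S}\Lambda^c$, and the coupling $\pm A^{ab}$ for a move along $ab$. Different edges at $S$ come from different edges of $\Gamma$. Hence the new data are good whenever no two edges of $\Gamma$ carry proportional forms.

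For the fan with $m=3$ and $g_j=1$, this gives
\begin{align}
\hat H_u&=w(n_+-n_-)-\sum_{j=1}^3\frac{u}{\beta_j}n_j+\sum_{j=1}^3\big[(c_+^\dagger+c_-^\dagger)c_j+{\rm h.c.}\big],\nonumber\\
\hat H_w&=u(n_+-n_-)-\sum_{j=1}^3w\beta_jn_j+\sum_{j=1}^3\beta_j\big[(c_+^\dagger-c_-^\dagger)c_j+{\rm h.c.}\big],
\label{ten}
\end{align}
where $n_a=c_a^\dagger c_a$. Take $(\beta_1,\beta_2,\beta_3)=(1,2,-3)$. The six columns $(1,\pm\beta_j)$ are pairwise independent, so the two-fermion sector is a family on $F_2(K_{2,3})$. It has ten states and eighteen couplings.

The states $b_+b_-$, $a_1a_2$, $a_1a_3$ and $b_+a_1$, $b_-a_1$, $b_+a_2$ span a copy of $K_{3,3}$ with one edge removed, which we denote by $K_{3,3}^-$. No product of hypercubes and fans contains $K_{3,3}^-$. Indeed, two vertices of a Cartesian product that have three common neighbors differ in only one coordinate. So each $K_{2,3}$ lies in a single copy of a single factor. The graph $K_{3,3}^-$ is a union of two $K_{2,3}$ with a common loop, so it would lie in one fan. This is impossible, because both of its sides have three vertices. This proves (a).

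\subsection{Iterating the construction}

For $2\le k\le N-2$ the fermion family has repeated forms, so it must be deformed before it can be filled again. We use the linear canonical transformation $x\to x+Tp$, where $p$ is conjugate to $x$ and $T$ is a small real symmetric matrix. Put $R_a=(1+\Lambda^aT)^{-1}$ and $\delta_a=\det(1+\Lambda^aT)>0$, and define
\begin{equation}
\tilde\Lambda^a=R_a\Lambda^a=\Lambda^aR_a^{\mathsf T},\qquad
\tilde A^{ab}=\sqrt{\delta_a/\delta_b}\,R_aA^{ab}=\sqrt{\delta_b/\delta_a}\,R_bA^{ab}.
\label{deform}
\end{equation}
The two expressions for $\tilde A^{ab}$ agree, because $\delta_aR_a-\delta_bR_b$ is the adjugate of $(\Lambda^a-\Lambda^b)T$, and this adjugate annihilates $A^{ab}$. We have
\[
\tilde\Lambda^a-\tilde\Lambda^b=R_a(\Lambda^a-\Lambda^b)R_b^{\mathsf T},\qquad
\tilde A^{ac}\wedge\tilde A^{cb}=\frac{A^{ac}\wedge A^{cb}}{\sqrt{\delta_a\delta_b}} .
\]
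So (\ref{deform}) is again a family, with the same $\gamma^{ab}$.

For an edge $ab$, choose $\xi\ne0$ with $A^{ab}(\xi)=0$, and put $\eta=\Lambda^a\xi=\Lambda^b\xi$. The deformed form vanishes on $\tilde\xi=\xi+T\eta$, and
\begin{equation}
\tilde\Lambda^c\tilde\xi=\eta+R_c(\Lambda^c\xi-\eta)\quad\text{for every vertex }c.
\label{node}
\end{equation}
Call a family {\it separated} if all $\Lambda^c$ are distinct and, for each edge $ab$, $\Lambda^c\xi\ne\eta$ whenever $c\ne a,b$. The two-state model is separated, and by (i) so are the fans. We show that separated families survive both operations that generate $\mathcal C$.

{\it Products.} Take the direct product of two separated families, after a generic linear change of times $g$ in the second. Forms from different factors are then independent, so the product is good. For an edge of the first factor, separation requires that vectors $(\Lambda^c-\Lambda^a)\xi+g^{\mathsf T}(\Lambda^{c'}-\Lambda^{a'})g\xi$ be nonzero. If $c'=a'$, this holds by assumption. Otherwise the vector is a nonconstant polynomial in $g$. The edges of the second factor, and the distinctness of the forms $\Lambda$, are handled in the same way.

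{\it Token graphs.} Add a common matrix to make all $\Lambda^c$ invertible. For generic small $T$, the deformed family has the following two properties.

First, different edges carry independent forms. This is clear if their vectors $\xi$ are independent. If the edges have the same $\xi$, then $\eta\ne\eta'$ by separation. In that case $(\xi+T\eta)\wedge(\xi+T\eta')$ has the nonzero linear term $\xi\wedge T(\eta'-\eta)$.

Second, $\sum_c\epsilon_c\tilde\Lambda^c\tilde\xi\ne0$ for every edge $ab$ and every $\epsilon\in\{0,\pm1\}^N$ that has zero sum and is not supported in $\{a,b\}$. By (\ref{node}), this sum equals $\sum_{c\ne a,b}\epsilon_cR_c(\Lambda^c\xi-\eta)$. As a function of $T$, a term with $\epsilon_c\ne0$ has a pole along the cone $\det[T+(\Lambda^c)^{-1}]=0$. These cones are irreducible and distinct, so the poles cannot cancel.

By the first property, the $k$-fermion sector of the deformed family is good. By the second, applied to differences of indicator functions of $k$-element sets, it is separated. Hence all graphs in $\mathcal C$ are solvable.

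Finally, let $\Gamma\supseteq K_{2,3}$. If $2\le k\le N-3$, keeping $k-2$ fermions fixed outside $K_{2,3}$ shows that $F_k(\Gamma)\supseteq F_2(K_{2,3})\supset K_{3,3}^-$. The case $k=N-2$ follows from $F_{N-2}(\Gamma)\cong F_2(\Gamma)$. This proves (b).

\subsection{Families with pairing}

Take the fan (\ref{fan}) with $m=2n$. Group its $a$-vertices into pairs $j,\bar j$ with $\beta_{\bar j}=-\beta_j$ and $g_{\bar j}=g_j$. Write $\bar a_j=a_{\bar j}$ and $\bar b_\pm=b_\mp$. The symmetric involution $J:b_\pm\mapsto b_\mp$, $a_j\mapsto-a_{\bar j}$ satisfies $JH_uJ=-H_u$ and $JH_wJ=-H_w$.

Let $k$ now be a small column with generic direction. Let $H^\pm$ be the deformations (\ref{deform}) with $T=\pm kk^{\mathsf T}$, so that $\delta_a^\pm=1\pm k^{\mathsf T}\Lambda^ak$. Couple the two copies of each vertex $a$ by the form
\[
V^a=\Lambda^ak\big/\sqrt{\delta_a^+\delta_a^-}.
\]
Using $R_a^\pm\Lambda^ak=\Lambda^ak/\delta_a^\pm$, we find $\tilde\Lambda^a_--\tilde\Lambda^a_+=2V^a\otimes V^a$ and, for $a\sim b$,
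\[
\tilde A_+^{ab}\wedge V^b+V^a\wedge\tilde A_-^{ab}
=\frac{A^{ab}\wedge(\Lambda^b-\Lambda^a)k}{\sqrt{\delta_a^+\delta_b^-}}=0 .
\]
So the doubled system satisfies (\ref{c1}) and (\ref{c2}). Let $V$ be the diagonal matrix of the $V^a$; we suppress the time index. Then $JH^-J=-H^+$ and $JVJ=-V$. Conjugation by $\operatorname{diag}(1,J)$ brings the doubled Hamiltonians to the Bogoliubov form
\[
\mathcal H=\begin{pmatrix}H^+&VJ\\-VJ&-H^+\end{pmatrix},\qquad (VJ)^{\mathsf T}=-VJ .
\]
On matrices of this form, the map $\mathcal H\mapsto\frac12\Psi^\dagger\mathcal H\Psi$ with $\Psi=(c,c^\dagger)^{\mathsf T}$ preserves commutators. We obtain a system (\ref{system}) for $2n+2$ fermion modes. Fermions hop along the fan with the forms $\pm\tilde A_+^{ab}$, and pairs $\{a,\bar a\}$ are created or destroyed with the forms $\pm V^a$.

It remains to check goodness. At $k=0$, only the hopping edges $ab$ and $\bar a\bar b$ have proportional forms. They have the same $\xi$ and opposite $\eta\ne0$. The deformation separates them, because $(\xi+T\eta)\wedge(\xi-T\eta)=-2(k^{\mathsf T}\eta)\,\xi\wedge k\neq0$. The pairing forms have the directions $(k_2,k_1)$ and $(k_1,\beta_j^2k_2)$. For a generic direction of $k$, these $n+1$ directions differ from each other and from all $(1,\pm\beta_j)$. So all forms are pairwise independent when $k$ is small.

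The sector of even fermion number is connected and has $2^{2n+1}$ states. For $n\ge2$ its graph contains $F_2(K_{2,2n})\supset K_{3,3}^-$, so it is exceptional. On the other hand, $\binom Nr$ is not a prime power for $2\le r\le N-2$: it exceeds $N$, while by Legendre's formula every prime power dividing it is at most $N$. By induction, a graph in $\mathcal C$ whose order is a power of two is a product of hypercubes and fans. This proves (c).

\section{Graphs that carry no family}
\label{sec:nogo}

Theorem~\ref{th:gap} excludes whole classes of graphs without any analysis of orientations. Our first example concerns the $(0,2)$-graphs, from which the candidates of Ref.~\cite{LS} are derived.

\begin{theorem}\label{th:02}
If a solvable graph is a $(0,2)$-graph, or is obtained from one by adding edges, then it is a hypercube.
\end{theorem}

\begin{proof}
In a triangle-free $(0,2)$-graph, each path of length two lies in exactly one 4-loop. Expanding the squares gives
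\[
|Lf|^2-2f\cdot Lf=2\sum_{\text{loops }abdc}(f_a-f_b+f_d-f_c)^2\ge0 .
\]
Hence $\lambda\ge2$, and by Corollary~\ref{co:min} no edges were added.

Let $D$ be the degree, and let $k_a$ count the neighbors $c$ with $\gamma^{ac}>0$. For an edge $ab$, the 4-loops match the other edges at $a$ with those at $b$. By (iv), matched edges have equal $\gamma$. So $k_a-k_b=s^{ab}$. If $N_k$ vertices have $k_a=k$, counting edges gives $(D-k)N_k=(k+1)N_{k+1}$. Thus $N=2^DN_0\ge2^D$, and Mulder's theorem gives $\Gamma=Q_D$.
\end{proof}

For small graphs the same tools give a complete answer, which is proved in appendix~\ref{app:small}.

\begin{theorem}\label{th:small}
The solvable graphs with $N\le11$ are $K_2$, the fans $K_{2,m}$ with $2\le m\le9$, the cube $Q_3$, the product $K_{2,3}\,\square\,K_2$, and $F_2(K_{2,3})$.
\end{theorem}

\section{Discussion}
\label{sec:disc}

Hypercubes behave as Ref.~\cite{CSS} expected. Their families are parametrized by Gram matrices, and they have the fewest states for a given number of Hamiltonians. General solvable graphs are much more varied than was conjectured. By Theorem~\ref{th:new}(c), adding all iterated token graphs to the list still does not complete it.

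We have not found a list of all solvable graphs with $N\ge12$, and we do not claim that the conditions of Theorem~\ref{th:gap} are sufficient. They do make a search much simpler. One needs only bipartite graphs with $\lambda=2$, and the possible LZ parameters are read off from a linear problem before any form $A^{ab}$ is chosen. As an independent check, Theorems~\ref{th:gap} and \ref{th:new}(b) agree with the identity $\lambda(F_k(\Gamma))=\lambda(\Gamma)$, which follows from the theorem of Caputo, Liggett and Richthammer \cite{CLR}. Our proofs use goodness throughout, so models with multiple crossings of coupled levels need a separate study.

\appendix

\section{Proof of Theorem~\ref{th:gap}}
\label{app:gap}

We may assume that there are two times. Put
\[
\Omega=1-L/2 .
\]
This symmetric matrix has nonnegative off-diagonal entries, and $\Omega\one=\one$ for the constant vector $\one$. The inequality $\lambda\ge2$ says that $\Omega$ has only one positive eigenvalue.

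The formal reductions below are of a standard kind \cite{Wasow}. The dimension count is modeled on the Riemann-Roch proof of the Hodge index theorem \cite{Hartshorne}, and the last step on Zariski's decomposition \cite{Zariski}. No result of algebraic geometry is used.

\subsection{Formal solutions}

Let $q_a=\Lambda^a(x,x)$. We solve the radial equation $ix^j\partial_j\psi=x^jH_j\psi$ in the form
\[
\psi=U^ae^{-iq_a/2}\chi,\qquad x^j\partial_j\chi=-ih_a\chi,\qquad U^a=\sum_{k\ge0}U_k,\qquad U_0=e_a .
\]
Here $\chi$ is a scalar factor, $e_a$ is a basis vector, and $U_k$ is a column of homogeneous rational functions of degree $-k$. The equation is equivalent to
\begin{equation}
(q_a-q_b)U_k^b=\sum_{c\sim b}A^{bc}(x)U_{k-1}^c-\big[h_a-i(k-2)\big]U_{k-2}^b ,
\label{rec}
\end{equation}
with $U_k=0$ for $k<0$. Let $I=\{b:\Lambda^b=\Lambda^a\}$. For $b\notin I$, Eq.~(\ref{rec}) gives $U_k^b$ in terms of earlier coefficients.

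For $b\in I$, use (\ref{rec}) with index $k+2$. No neighbor $c$ of $b$ lies in $I$, so we may substitute (\ref{rec}) for $U^c_{k+1}$. By (i), $b$ is the only neighbor of $c$ in $I$. Also, $\sum_cA^{bc}(x)^2/(q_b-q_c)=h_b$. The result expresses $(h_a-h_b-ik)U_k^b$ through $U_{k-1}$ and the components of $U_k$ outside $I$. The factor is nonzero for $k\ge1$, because $h$ is real. The remaining equations, those with $b\in I$ and index at most $2$, hold for $U_0=e_a$.

So $U^a$ exists and is unique. In any linear coordinates $(u,w)$, the same argument gives uniqueness among series with $U_k\in w^{-k}\CC((u/w))^N$.

\subsection{Normal form near a line}

Fix a line through the origin of $\CC^2$, and choose complex linear coordinates in which it is $u=0$. Call an edge {\it special} if its form is proportional to $du$. By goodness, the special edges are disjoint. Let $A'$ be $A_u$ with the other edges deleted. Let $K$ be the real diagonal matrix with entries $K_a=\sum\gamma^{ac}$, summed over the non-special edges at $a$.

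Let $\mathcal R=\CC[[u/w,1/w]]$. Its elements are series $\sum_{n\ge0}r_n(u)w^{-n}$, where $r_n$ is a polynomial of degree at most $n$. The degree of a monomial $u^kw^n$ is $k+n$.

\begin{lemma}\label{le:normal}
There is a matrix $W$ over $\mathcal R$, whose part of degree zero is diagonal and equals $1$ at $u=0$, such that the substitution $\psi=W\varphi$ turns the Hamiltonians into
\begin{equation}
H_u=B_{uk}x^k+A',\qquad H_w=B_{wk}x^k+K/w .
\label{normal}
\end{equation}
Moreover, $[K,A']=0$.
\end{lemma}

\begin{proof}
A substitution acts by $H_j\to W^{-1}H_jW-iW^{-1}\partial_jW$. It preserves the flatness equation
\begin{equation}
\partial_jH_k-\partial_kH_j+i[H_j,H_k]=0.
\label{flat}
\end{equation}
Put $a$ and $b$ in the same block if $\Lambda^a-\Lambda^b$ is a multiple of $du\otimes du$. The edges inside blocks are exactly the special ones. By (i), two vertices of one block have no common neighbor. The matrices $B_{wk}$ are scalar on each block.

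{\it Step 1: separating the blocks.} Choose a constant vector $v$ such that $(\Lambda^a-\Lambda^b)(v,\partial_w)\ne0$ whenever $a$ and $b$ are in different blocks. Then $(\Lambda^a-\Lambda^b)(v,x)$ is $w$ times a unit of $\mathcal R$. Apply successively substitutions $1+X_k$, $k=1,2,\ldots$, where $X_k$ is off-block and homogeneous of degree $-k$. The $k$th one changes $H_v=v^jH_j$ by $[B(v,x),X_k]$ in degree $1-k$, and otherwise only in lower degrees. So we can make $H_v$ block diagonal. By (\ref{flat}), the highest off-block term of any $H_j$ would commute with $B(v,x)$. Hence both Hamiltonians are now block diagonal.

The parts of degree zero of the new $H_u$ and $H_w$ are $A'$ and $0$. The nonzero entries of $X_1$ are $X_1^{cb}=\gamma^{bc}/A^{bc}(x)$, on the non-special edges. The part of degree $-1$ of the new $H_w$ is the block-diagonal part of $A_wX_1$. It is diagonal, since vertices of one block have no common neighbor. Its entries are
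\[
\sum_{c}\gamma^{ac}A_w^{ac}/A^{ac}(x)=w^{-1}\big[K_a+O(u/w)\big],
\]
with the sum over non-special edges.

{\it Step 2: simplifying $H_w$.} On each block we now have $H_w=B_{wk}x^k+\sum_{n\ge0}Z_n(u)w^{-n-1}$. Here $Z_0=K$, $\deg Z_n\le n$, and the coefficient of $u^n$ in $Z_n$ is diagonal. A substitution $\sum W_n(u)w^{-n}$ with $W_0=1$ gives $H_w$ the form (\ref{normal}) if
\[
(in+\operatorname{ad}K)W_n=-\sum_{r=1}^nZ_rW_{n-r} .
\]
The operator on the left is invertible for $n\ge1$, because $K$ is real and diagonal. By induction, $\deg W_n\le n$ and the coefficient of $u^n$ in $W_n$ is diagonal.

{\it Step 3: the form of $H_u$.} After this substitution, $H_u=B_{uw}w+\sum_{n\ge0}Y_n(u)w^{-n}$ with $Y_0=B_{uu}u+A'$. Equation~(\ref{flat}) gives $(in+\operatorname{ad}K)Y_n=0$. So $Y_n=0$ for $n\ge1$, and $[K,A']=0$.
\end{proof}

Apply the lemma to the line $A^{ab}(x)=0$ of any edge. The relation $[K,A']=0$ gives $K_a=K_b$, that is, $h_a-\gamma^{ab}=h_b-\gamma^{ba}$. This is the first formula in (\ref{law}). Summing it over $b$ gives $Lh=2h$, and $h\ne0$. It remains to prove $\lambda\ge2$.

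\subsection{Orders of poles}

For a row $\mu\in\CC[x]^N$, the product $\mu U^a$ is a formal sum of homogeneous rational functions. Let $\deg_a\mu$ be the highest degree that occurs in it, or $-\infty$ if the product is zero. Since $U^a$ starts with $e_a$, we have $\max_a\deg_a\mu=\deg\mu$. For $d\in\ZZ^N$, define the finite-dimensional space
\[
\mathcal M(d)=\{\mu:\ \deg_a\mu\le d_a\text{ for all }a\}.
\]
Let $C=1+\Delta/2$, where $\Delta$ is the largest degree in $\Gamma$.

\begin{lemma}\label{le:poles}
For all $d$ and $a$,
\begin{equation}
\dim\mathcal M(d)-\dim\mathcal M(d-e_a)\le\max\{0,(\Omega d)_a+C\}.
\label{step}
\end{equation}
If $\mu\ne0$, then all $d_a=\deg_a\mu$ are finite, and they satisfy $(\Omega d)_a\ge-C$.
\end{lemma}

\begin{proof}
Let $\mu\in\mathcal M(d)$, and let $f$ be the component of $\mu U^a$ of degree $d_a$. We examine $f$ near an arbitrary line $u=0$. The system (\ref{normal}) is a direct sum of one-state systems and of two-state LZ systems, one for each special edge. Write $W_0^{aa}$ for the entry of the degree-zero part of $W$; it is a unit in $\CC[[u/w]]$.

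If no edge at $a$ is special, the uniqueness of $U^a$ gives $We_a=W_0^{aa}U^a$. So $f$ has no pole on the line.

Let $ab$ be special. The two-state system $i\varphi'=\mathsf h\varphi$, with $\mathsf h=B_{uu}u+A'$ restricted to $a,b$, has the formal solution
\[
\varphi^a=y^a(u)\,e^{-i\Lambda^a_{uu}u^2/2}u^{-i\gamma^{ab}},\qquad y^a\in e_a+u^{-1}\CC[[1/u]]^2 ,
\]
given by the one-time version of (\ref{rec}). It has a similar solution $\varphi^b$. Then $Wy^ae^{-iq_a/2}u^{-i\gamma^{ab}}w^{-iK_a}$ solves (\ref{system}). Uniqueness gives $Wy^a=W_0^{aa}U^a$, and likewise for $b$. Write the $a,b$ components of $\mu W$ as $\sum_n\mu_n(u)w^n$, with polynomial rows $\mu_n$. Then
\begin{equation}
W_0^{cc}\,\mu U^c=\sum_nw^n\,\mu_n(u)y^c(u),\qquad c=a,b.
\label{expand}
\end{equation}

We claim that every nonzero polynomial row $\sigma(u)$ satisfies
\begin{equation}
\deg(\sigma y^a)+\deg(\sigma y^b)\ge-1 .
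\label{wronsk}
\end{equation}
It is enough to treat rows with coprime entries. We have $(\sigma\varphi^c)'=\tilde\sigma\varphi^c$, where $\tilde\sigma=\sigma'-i\sigma\mathsf h$. The Wronskian of $\sigma\varphi^a$ and $\sigma\varphi^b$ is $\det(\sigma,\tilde\sigma)\det(\varphi^a,\varphi^b)$. Remove the exponential factors. The Wronskian then has degree at most $\deg(\sigma y^a)+\deg(\sigma y^b)+1$, and $\det(y^a,y^b)$ has degree zero. So (\ref{wronsk}) holds if the polynomial $\det(\sigma,\tilde\sigma)$ is nonzero.

If this polynomial were zero, then $\tilde\sigma=r\sigma$ with a polynomial $r$. At least one of $\sigma\varphi^a$ and $\sigma\varphi^b$ is nonzero, and its logarithmic derivative would equal $r$. But in that derivative the coefficient of $1/u$ is an integer plus $\pm i\gamma^{ab}$, which is not zero. This proves (\ref{wronsk}).

Suppose that a monomial $u^kw^n$ with $k+n=d_a$ occurs in (\ref{expand}) for $c=a$. Then $\mu_n\ne0$ and $\deg(\mu_ny^a)\le k$. By (\ref{wronsk}), $d_b\ge n-1-k=d_a-2k-1$. So the order of $f$ along $A^{ab}(x)=0$ is at least
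\[
k_b=\lceil(d_a-d_b-1)/2\rceil .
\]
By goodness, these lines are distinct for the different neighbors $b$. Hence $f\prod_{b\sim a}A^{ab}(x)^{-k_b}$ has no poles. It is a homogeneous polynomial in two variables of degree
\[
d_a-\sum_{b\sim a}k_b\le(\Omega d)_a+\Delta/2 .
\]
The map $\mu\mapsto f$ has kernel $\mathcal M(d-e_a)$, so (\ref{step}) follows.

Now let $\mu\ne0$, so that $\deg_a\mu$ is finite for some $a$. If $\deg_b\mu=-\infty$ for a neighbor $b$, we could take $d_a=\deg_a\mu$ and $d_b$ so negative that the right side of (\ref{step}) vanishes. This is impossible, since $\mu\in\mathcal M(d)\setminus\mathcal M(d-e_a)$. By connectedness all degrees are finite, and (\ref{step}) gives the last assertion.
\end{proof}

\subsection{Counting dimensions}

Inequalities between vectors are understood entrywise.

\begin{lemma}\label{le:count}
Let $z,p\in\RR^N$ satisfy $\Omega z\ge0$, $z\cdot\Omega z>0$, $p\ge0$, $p\ne0$ and $\Omega p\ge0$. Then $p\cdot\Omega z>0$.
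\end{lemma}

\begin{proof}
Fix a positive integer $t\ge\max_az_a$, and let $n$ be large. The space $\mathcal M(nt\one)$ consists of all rows of degree at most $nt$. Its dimension is at least $\frac12Nn^2t^2$, which is the value of $\frac12d\cdot\Omega d$ at $d=nt\one$.

Go from $nt\one$ to $\lfloor nz\rfloor$ by $O(n)$ steps $d\to d-e_a$, staying within a bounded distance of the straight segment. On the segment $\Omega d\ge0$, so along the path $(\Omega d)_a\ge-O(1)$. By (\ref{step}), each step lowers the dimension by at most $(\Omega d)_a+O(1)$. Up to $O(1)$, this is the decrease of $\frac12d\cdot\Omega d$. Summing over the steps,
\[
\dim\mathcal M(\lfloor nz\rfloor)\ge\tfrac12n^2\,z\cdot\Omega z-O(n).
\]
Now lower every coordinate by a further $\lceil\epsilon n\rceil$, with $0<\epsilon\le1$. By (\ref{step}), this costs at most $C'\epsilon n^2+O(n)$ dimensions, with $C'$ independent of $\epsilon$.

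Hence, for a small fixed $\epsilon$ and all large $n$, there is $\mu\ne0$ whose vector of degrees satisfies $d\le nz-\epsilon n\one$. By Lemma~\ref{le:poles}, $\Omega d\ge-C\one$. Therefore
\[
-C\,p\cdot\one\le p\cdot\Omega d=(\Omega p)\cdot d\le n\,p\cdot\Omega z-\epsilon n\,p\cdot\one .
\]
Letting $n\to\infty$ gives $p\cdot\Omega z\ge\epsilon\,p\cdot\one>0$.
\end{proof}

\subsection{End of the proof}

Suppose $\lambda<2$. Then $\Omega$ is positive definite on a plane $\Pi$ that contains $\one$. Let $\Theta$ be a maximal set of vertices, possibly empty, such that $\Omega_{\Theta\Theta}$ is negative definite. It is not the whole vertex set. Define
\[
\pi d=d+(-\Omega_{\Theta\Theta})^{-1}(\Omega d)_\Theta ,
\]
where the second term is supported in $\Theta$. Then $\Omega\pi d$ vanishes on $\Theta$, and $\pi d\cdot\Omega\pi d\ge d\cdot\Omega d$. So $\pi\Pi$ is again a plane on which $\Omega$ is positive definite.

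A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. Hence $z_0=\pi\one$ differs from $\one$ by a nonnegative vector supported in $\Theta$, and $(\Omega z_0)_a\ge1$ for $a\notin\Theta$. Move along a half circle in $\pi\Pi$ from $z_0$ to $-z_0$. Stop at the first point $z$ where $(\Omega z)_a=0$ for some $a\notin\Theta$. Then $\Omega z\ge0$, $z\cdot\Omega z>0$, and $\Omega z$ vanishes on $\Theta'=\Theta\cup\{a\}$.

By the maximality of $\Theta$, the largest eigenvalue of $\Omega_{\Theta'\Theta'}$ is nonnegative. By the Perron-Frobenius theorem it has an eigenvector $p\ge0$. Extended by zero, this vector satisfies $\Omega p\ge0$ and $p\cdot\Omega z=0$. This contradicts Lemma~\ref{le:count}, and Theorem~\ref{th:gap} is proved.

\section{Proof of Theorem~\ref{th:small}}
\label{app:small}

The listed graphs are solvable by Theorem~\ref{th:new}. Let $\Gamma$ be solvable with $3\le N\le11$, and suppose that it is not a fan.

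By (ii), no vertex has degree one. Suppose that $a$ has exactly two neighbors, and let $r=N-3$. Take $f=r$ at $a$, $f=0$ at its neighbors, and $f=-1$ elsewhere. Then $f\cdot Lf\le2r^2+2r=2|f|^2$. Equality must hold, so all remaining vertices are adjacent to both neighbors of $a$, and $\Gamma$ is a fan. Thus all degrees are at least three.

By Corollary~\ref{co:bip}, $\Gamma$ has two sides $X$ and $Y$, with $|X|\le|Y|=n$. By (iii), $|X|$ is $4$ or $5$. For $y\in Y$, let $C_y\subset X$ be the set of its non-neighbors. Put $\sigma=\sum_{i\in X}h_i$. Since $h$ has zero sum, $Lh=2h$ gives
\begin{equation}
(|X|-|C_y|-2)h_y=\sigma-\sum_{i\in C_y}h_i,\qquad
(n-2)h_i+\sigma=\sum_{y:\,i\in C_y}(h_i-h_y).
\label{eig}
\end{equation}
Recall that adjacent vertices must have different values of $h$.

\subsection{The case $|X|=4$}

Each $C_y$ has at most one element. Let $n_0$ of them be empty, and let $n_i$ of them equal $\{i\}$. By (iii), $n_0+n_i\le2$, so $n_0\le1$, and $n_0=0$ if $n\ge6$. Equation~(\ref{eig}) gives
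\[
(2+2n_i-n)h_i=(1+n_i)\sigma .
\]
For $n=4$ some $n_i$ equals $1$, and for $n=6$ some $n_i$ equals $2$. In both cases $\sigma=0$.

For $n=5$, we have $h_i=-\sigma/3$, $2\sigma$ or $3\sigma$ when $n_i=0$, $1$ or $2$, and at least three $n_i$ are nonzero. For $n=7$, each $h_i$ is a negative multiple of $\sigma$. In both cases $\sum h_i=\sigma$ forces $\sigma=0$ and $h=0$, which is impossible.

For $n=4$, the degree condition gives $n_i\le1$. So $\Gamma$ is the cube, or the cube with one added edge, which Corollary~\ref{co:min} excludes. For $n=6$, the numbers $(n_i)=(2,2,2,0)$ give $F_2(K_{2,3})$. The other possibility is $(2,2,1,1)$. There $h_3=h_4=0$, so $h$ vanishes both at the vertex with $C_y=\{3\}$ and at its neighbor $4$.

\subsection{The case $|X|=5$}

Now $|C_y|\le2$. By (ii), any two of the two-element sets $C_y$ intersect.

Let $n=5$, and consider the graph of missing edges between $X$ and $Y$. Its degrees are at most two. Any two of its vertices of degree two on the same side have a common neighbor in it.

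If this graph has no 4-loop, it is contained in the disjoint union of a hexagon and two edges. That union is the graph of missing edges of $K_{2,3}\,\square\,K_2$. By Corollary~\ref{co:min}, $\Gamma$ is this product.

If it has a 4-loop, the other missing edges form a matching between the remaining triples $X'$ and $Y'$. By (iii), the matching is perfect. Take $f=3$ on $X\setminus X'$, $f=2$ on $Y'$, $f=-3$ on $Y\setminus Y'$, and $f=-2$ on $X'$. Then $f\cdot Lf=108<120=2|f|^2$, a contradiction.

Let $n=6$. By (iii), at most two of the sets $C_y$ lie inside any given pair. By the degree condition, each element belongs to at most three of them. The two-element sets therefore form a star with at most three members, or a triangle with at most four, counted with multiplicity. If some $C_y$ were empty, there would be at most one singleton and three pairs besides it, which is too few. We list the other possibilities, writing $12$ for $\{1,2\}$.

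A repeated singleton excludes all other singletons and leads to $(5,5,12,12,13,23)$. Here the vertices $1$ and $5$ have exactly one common neighbor, against (ii). So the singletons are distinct.

If the pairs form the triangle on $1,2,3$, at most one of these three elements is a singleton. This gives the first two rows of the table below, or $(1,4,12,13,23,23)$. In the last case, the vertices $1$ and $2$ violate (ii).

If the pairs form a star with center $1$, then $\{1\}$ does not occur, since otherwise there would be at most five sets. This gives the last four rows.

For each row we solve (\ref{eig}) with $\sigma$ as a parameter; $\tau$ is arbitrary.
\[
\begin{array}{l|l|c}
\text{sets }C_y&(h_1,\ldots,h_5)&\sum_i h_i\\ \hline
4,5,12,12,13,23&(\tfrac32,\tfrac32,-2,-\tfrac35,-\tfrac35)\sigma+(\tau,-\tau,0,0,0)&-\sigma/5\\[2pt]
1,4,5,12,13,23&(5,-2,-2,-\tfrac35,-\tfrac35)\sigma&-\sigma/5\\[2pt]
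2,3,4,5,12,13&(\tfrac{13}4,\tfrac32,\tfrac32,-\tfrac35,-\tfrac35)\sigma&101\sigma/20\\[2pt]
2,3,4,12,13,14&(\tfrac{19}8,-\tfrac14,-\tfrac14,-\tfrac14,-\tfrac14)\sigma&11\sigma/8\\[2pt]
2,3,4,12,13,15&(\tfrac{30}{13},-\tfrac5{13},-\tfrac5{13},-\tfrac35,\tfrac2{13})\sigma&71\sigma/65\\[2pt]
2,3,4,12,15,15&(\tfrac32,-2,-\tfrac35,-\tfrac35,\tfrac32)\sigma&-\sigma/5
\end{array}
\]
The last column must equal $\sigma$, so $\sigma=0$ in every row. Then $h$ vanishes both at the vertex with $C_y=\{4\}$ and at its neighbor $5$. This contradiction completes the proof.

\end{document}
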